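\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\ex}{ex}

\title{The exact minimum density of sums of dilates\\ over groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(\alpha)$ be the least density of $A+\lambda\cdot A$ for $A\subseteq\ZZ/p\ZZ$ of density $\alpha$, in the limit where first the prime $p$ and then $\lambda$ tend to infinity. We determine this function exactly for all sufficiently small $\alpha$, showing that
\[\ex(\alpha)=\min_{n\ge1}\ \alpha^{1-1/n}\prod_{k=1}^{n-1}(n/k)^{2k/n}.\]
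We also prove, for every $\alpha$, the conjecture of Conlon and Lim that $\ex(\alpha)$ equals its analogue for sums of projections in a torus.
\end{abstract}

\section{Introduction}

For a subset $A$ of an abelian group and an integer $\lambda$, consider the sum of dilates
\[A+\lambda\cdot A=\{a+\lambda a':a,a'\in A\}.\]
How small can this set be, given the size of $A$? In the integers, Bukh~\cite{B08} found the answer to be $(|\lambda|+1+o(1))|A|$, and Balog and Shakan~\cite{BS14} reduced the error to a constant depending on $\lambda$. Modulo a prime $p$, the Cauchy--Davenport theorem gives the lower bound $\min\{2|A|-1,p\}$. Plagne~\cite{P11} and Fiz Pontiveros~\cite{F13} improved on this, the latter showing that the integer bound persists when the density of $A$ is small in terms of $\lambda$.

We study the opposite regime, where $\lambda$ is large in terms of the density. Following Conlon and Lim~\cite{CL24}, for $\alpha\in(0,1)$ we write
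\[\ex(\ZZ/p\ZZ,\lambda,\alpha)=\min\{|A+\lambda\cdot A|/p: A\subseteq\ZZ/p\ZZ,\ |A|\ge\alpha p\}\]
and $\ex(\alpha)=\limsup_{\lambda\to\infty}\limsup_{p\to\infty}\ex(\ZZ/p\ZZ,\lambda,\alpha)$. Their main theorem says that, for $\alpha<\frac12$, we have $\ex(\alpha)<1$ and
\begin{equation}\label{eq:CL}
e^{C'\log^{c}(1/\alpha)}\alpha\le\ex(\alpha)\le e^{C\sqrt{\log(1/\alpha)}}\alpha,
\end{equation}
with $c=\frac17$. The lower bound comes from Sanders' form of the Bogolyubov--Ruzsa lemma~\cite{S12}. Stronger forms of that lemma increase $c$, and an optimal one would give $c=\frac12$.

Our main result replaces \eqref{eq:CL} by an identity. Let
\[c_n=\prod_{k=1}^{n-1}\Big(\frac nk\Big)^{2k/n}\qquad\text{and}\qquad\Phi(\alpha)=\min_{n\ge1}c_n\alpha^{1-1/n},\]
so that $c_1=1$, $c_2=2$ and $c_3=9/2^{4/3}$.

\begin{thm}\label{thm:main}
There is an absolute constant $\alpha_0>0$ such that $\ex(\alpha)=\Phi(\alpha)$ for all $\alpha\in(0,\alpha_0]$.
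\end{thm}

Thus, near $0$, the graph of $\ex$ consists of infinitely many arcs of power functions. The Euler--Maclaurin formula gives $\log c_n=\frac n2-\frac{\log n}{6n}+O(\frac1n)$, so in particular
\[\ex(\alpha)=\Big(1-\frac{\log N+O(1)}{6N}\Big)e^{N}\alpha,\qquad\text{where } N=\sqrt{2\log(1/\alpha)}.\]
The formula cannot hold for all $\alpha<\frac12$, because $\Phi(\frac14)=1>\ex(\frac14)$.

The upper bound in \eqref{eq:CL} was obtained through a problem on the torus $\TT=\RR/\ZZ$. Let $\mu$ be Haar measure and let $\pi_1,\pi_n:\TT^n\to\TT^{n-1}$ delete the first and last coordinates. Define $\ex_T(\alpha)$ as the infimum of $\mu(\pi_1(B)+\pi_n(B))$ over all $n>1$ and all open $B\subseteq\TT^n$ with $\mu(B)>\alpha$. Conlon and Lim proved that $\ex(\alpha)\le\ex_T(\alpha)$ and conjectured equality. We confirm this in a stronger form. Call a sequence of pairs $(p_\nu,\lambda_\nu)$, with $p_\nu$ prime, \emph{generic} if every nonzero $f\in\ZZ[x]$ satisfies $p_\nu\nmid f(\lambda_\nu)$ for all large $\nu$.

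\begin{thm}\label{thm:torus}
For every $\alpha\in(0,1)$, $\ex(\alpha)=\ex_T(\alpha)$. Moreover, $\ex(\ZZ/p_\nu\ZZ,\lambda_\nu,\alpha)$ converges to this value along every generic sequence.
\end{thm}

Both theorems are proved by way of a problem about down-sets in a cube. We introduce this problem and describe the extremal sets in Section~\ref{sec:upper}. The lower bound, proved in Section~\ref{sec:lower}, is an entropy argument and uses no theorem of Freiman type.

\section{The upper bound}\label{sec:upper}

A \emph{down-set} is a nonempty compact subset of $[0,1]^d$ or $[0,1]^\ZZ$ which depends on finitely many coordinates and is closed under decreasing any coordinate. Its boundary is null for Lebesgue measure, which we also denote by $\mu$. Define truncated addition and the shift by $(x\oplus y)_i=\min\{1,x_i+y_i\}$ and $(Sx)_i=x_{i-1}$. If $P,Q$ are down-sets, then $P\oplus Q$ is a down-set containing all sums $x+y \bmod 1$ with $x\in P$ and $y\in Q$. Let
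\[\ex_D(\alpha)=\inf\{\mu(B\oplus SB):B\subseteq[0,1]^\ZZ\text{ a down-set},\ \mu(B)\ge\alpha\}.\]

\begin{lem}\label{lem:cont}
The function $\ex_D$ is continuous on $(0,1)$.
\end{lem}

\begin{proof}
Let $B$ be a down-set with $\mu(B)\ge\alpha$ and $\mu(B\oplus SB)=\beta<1$, and put $c=\alpha^2(1-\beta)$. On the torus, $1_B*1_{SB}$ is orthogonal to $1-1_{B\oplus SB}$. By Parseval and Cauchy--Schwarz, $|\widehat{1_B}(\xi)|\ge c$ for some $\xi\ne0$. Choose $i$ with $\xi_i\ne0$ and let $m$ be the length of the fibre of $B$ in direction $i$, as a function of the other coordinates. Then $\int m(1-m)=\|1_B-m\|_2^2\ge c^2$. Hence, for $\eta\in(0,1)$, the down-set $B'=B\oplus[0,\eta]e_i$ has $\mu(B')\ge\alpha+\eta c^2$, while $\mu(B'\oplus SB')\le\beta+2\eta$.

At a jump of the non-decreasing function $\ex_D$, the left limit would be less than $1$. Applying the above to nearly optimal sets just to the left of the jump bounds its size by $2\eta$, for every $\eta$.
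\end{proof}

\begin{lem}\label{lem:weyl}
Along any generic sequence, $\limsup_\nu\ex(\ZZ/p_\nu\ZZ,\lambda_\nu,\alpha)\le\ex_D(\alpha)$.
\end{lem}

\begin{proof}
For $a\in\ZZ/p_\nu\ZZ$, let $\iota(a)\in[0,1)^\ZZ$ have $i$th coordinate $(\lambda_\nu^{-i}a\bmod p_\nu)/p_\nu$. Then $\iota$ is additive modulo $1$ and $\iota(\lambda_\nu a)=S\iota(a)$. By Weyl's criterion, its image equidistributes as $\nu\to\infty$. If $B$ is a down-set with $\mu(B)>\alpha$, then $A=\iota^{-1}(B)$ eventually has density at least $\alpha$, and $A+\lambda_\nu\cdot A\subseteq\iota^{-1}(B\oplus SB)$ has density at most $\mu(B\oplus SB)+o(1)$. Now use Lemma~\ref{lem:cont}.
\end{proof}

Let $H(t)=-t\log t-(1-t)\log(1-t)$. Then $\log c_n=\sum_{k=1}^{n-1}H(k/n)$, and comparison with $\int_0^1H=\frac12$ gives $\frac n2-1\le\log c_n\le\frac n2$. The construction below is the best box in each dimension. For $n=3$ it appears in a remark in~\cite{CL24}.

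\begin{thm}\label{thm:box}
Let $\alpha\in(0,1)$ and let $n$ attain the minimum defining $\Phi(\alpha)$. Put $a_k=a/\binom{n-1}{k-1}$, where $a>0$ is chosen so that $a_1\cdots a_n=\alpha$. Then $a<1$, and the box $B=\{x:x_k\le a_k\text{ for }1\le k\le n\}$ has $\mu(B\oplus SB)\le\Phi(\alpha)$. In particular, $\ex_D(\alpha)\le\Phi(\alpha)$.
\end{thm}

\begin{proof}
The weighted AM--GM inequality says that $x+y\ge e^{H(t)}x^ty^{1-t}$ for $x,y>0$, with equality exactly when $t=x/(x+y)$. Using $t=k/n$ in the $k$th factor, we get
\begin{equation}\label{eq:amgm}
\prod_{k=1}^{n-1}(b_{k+1}+b_k)\ge c_n(b_1\cdots b_n)^{1-1/n}
\end{equation}
for all positive $b_k$, with equality exactly when $b_{k+1}/b_k=k/(n-k)$ for all $k$. The $a_k$ have these ratios, so it remains to check that $a<1$. This is clear if $n=1$. If $n\ge2$ and $a\ge1$, then \eqref{eq:amgm} for $a_2,\dots,a_n$ gives
\[c_n\alpha^{1-1/n}>a\,c_{n-1}(\alpha/a)^{1-1/(n-1)}\ge c_{n-1}\alpha^{1-1/(n-1)},\]
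contrary to the choice of $n$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We first prove Theorem~\ref{thm:torus}, by showing that $\ex=\ex_T=\ex_D$. Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:box} and the following result, since a down-set of measure at least $\alpha$ contains one of measure exactly $\alpha$.

\begin{thm}\label{thm:lower}
There is $\alpha_0>0$ such that every down-set $B\subseteq[0,1]^\ZZ$ of measure $\alpha\in(0,\alpha_0]$ satisfies $\mu(B\oplus SB)\ge\Phi(\alpha)$. If equality holds, then, up to a shift and a null set, $B$ is a box as in Theorem~\ref{thm:box}.
\end{thm}

\subsection{Passing to down-sets}

We begin with a compression argument in the style of Bollob\'as and Leader~\cite{BL96}. Compressions were applied to sums of shifts in~\cite{CL23} and to the torus in~\cite{HKSS}. We need Kneser's inequality~\cite{K56}, which states that $\mu(P+Q)\ge\min\{1,\mu(P)+\mu(Q)\}$ for nonempty compact $P,Q\subseteq\TT^r$.

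\begin{lem}\label{lem:compress}
If $O\subseteq(\TT^r)^\ZZ$ is open, depends on finitely many coordinates and has $\mu(O)>\alpha$, then $\mu(O+SO)\ge\ex_D(\alpha)$.
\end{lem}

\begin{proof}
Take a compact $P\subseteq O$ with $\mu(P)\ge\alpha$ depending only on, say, coordinates $1,\dots,n$. To compress a compact set in coordinate $i$, replace the $i$th factor $\TT^r$ by $([0,1],\oplus)$ and each nonempty fibre $F\subseteq\TT^r$ by $[0,\mu(F)]$. This preserves measure, compactness and the property of being closed downwards in previously compressed coordinates. By Kneser's inequality, the sum of the compressions of two sets lies in the compression of their sum. Compressing in coordinates $1,\dots,n+1$ in turn therefore takes $P$ and $SP$ to a down-set $B$ and its shift $SB$, with $\mu(B\oplus SB)\le\mu(P+SP)$.
\end{proof}

The limit construction in the next proof adapts Szegedy's limits of functions on groups~\cite{Sz} so as to keep track of multiplication by $\lambda$.

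\begin{proof}[Proof of Theorem~\ref{thm:torus}]
If $B\subseteq\TT^n$ is viewed as a subset of $\TT^\ZZ$, then $\mu(B+SB)=\mu(\pi_1(B)+\pi_n(B))$. Thus $\ex_T\ge\ex_D$ by Lemma~\ref{lem:compress}. Taking interiors of down-sets and using Lemma~\ref{lem:cont} gives $\ex_T=\ex_D$. Any sequence $(p_\lambda,\lambda)$ with $\lambda\to\infty$ and $p_\lambda>\lambda^\lambda$ is generic, so the second assertion of the theorem implies the first. By Lemma~\ref{lem:weyl}, it remains to consider a generic sequence and sets with $|A_\nu|\ge\alpha p_\nu$ and $|A_\nu+\lambda_\nu\cdot A_\nu|/p_\nu\to\beta$, and to prove that $\beta\ge\ex_D(\alpha)$.

Let $\mathbb F$ be the ultraproduct of the fields $\ZZ/p_\nu\ZZ$ along a non-principal ultrafilter. It has characteristic zero, and $\lambda=(\lambda_\nu)$ is transcendental in it. List the frequencies $\xi_{1,\nu},\xi_{2,\nu},\dots$ in decreasing order of $|\widehat{1_{A_\nu}}|$, so that the $j$th coefficient has size at most $j^{-1/2}$. Let $V\subseteq\mathbb F$ be the $\QQ(\lambda)$-span of the elements $\xi_j=(\xi_{j,\nu})_\nu$. Let $G$ be the compact dual of the countable group $V$, and $S$ the automorphism of $G$ dual to multiplication by $\lambda$.

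The ultralimit of $\widehat{1_{A_\nu}}$ is a positive definite function on $V$. So is the ultralimit of $\widehat{1-1_{A_\nu}}$, and the two add up to $1_{\{0\}}$. By Bochner's theorem, the first equals $\hat f$ for some measurable $f:G\to[0,1]$, and $\int f\ge\alpha$. In the same way, the complements of $A_\nu+\lambda_\nu\cdot A_\nu$ yield $g:G\to[0,1]$ with $\int g=1-\beta$. We have
\[\iint f(x)f(y)g(x+Sy)\,dx\,dy=\sum_{\xi\in V}\hat f(\xi)\hat f(\lambda\xi)\overline{\hat g(\xi)}.\]
The corresponding sum over $\ZZ/p_\nu\ZZ$ vanishes. In both sums, the frequencies other than the first $j$ contribute at most $j^{-1/2}$, by Cauchy--Schwarz and Parseval. Hence the integral is zero. Setting $E=\{f>0\}$ and $F=\{g=0\}$, we get $\mu(E)\ge\alpha$, $\mu(F)\le\beta$ and $x+Sy\in F$ for almost every $(x,y)\in E^2$.

Fix a small $\eta>0$. Let $u,u'$ be independent and uniform on a neighbourhood of $0$ defined by finitely many characters, chosen so small that the continuous function $\phi(x)=\PP(x+u\in E)$ has $\|\phi-1_E\|_1<\eta^2$. The open set $O=\{\phi>1-\eta\}$ has measure greater than $\alpha-\eta$. Every $z\in O+SO$ satisfies $\PP(z+u+Su'\in F)\ge1-2\eta$. Integrating over $z$ gives $(1-2\eta)\mu(O+SO)\le\beta$.

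By clearing denominators, we can find $\zeta_1,\dots,\zeta_r\in V$, linearly independent over $\QQ(\lambda)$, whose $\ZZ[\lambda]$-span contains the characters used above. The characters $\lambda^{-i}\zeta_k$ are independent over $\ZZ$, so they define a surjective homomorphism $G\to(\TT^r)^\ZZ$. It carries $S$ to the shift, and $O$ is the preimage of an open set depending on finitely many coordinates. Lemma~\ref{lem:compress} gives $\beta\ge(1-2\eta)\ex_D(\alpha-\eta)$, and we let $\eta\to0$.
\end{proof}

\subsection{An entropy inequality}

For a random vector $X$ in a cube with bounded density, let $h(X)$ be its differential entropy and put $h_i(X)=h(X_i\mid X_{<i})\le0$. We use the Pr\'ekopa--Leindler inequality (see~\cite{G02}) in the multiplicative form obtained by an exponential substitution, as in Ball~\cite{Ba88}: if $0<t<1$ and the nonnegative measurable functions $f,g,k$ on $(0,\infty)$ satisfy $k(x^ty^{1-t})\ge f(x)g(y)$, then $\int k\ge\|f\|_{1/t}\|g\|_{1/(1-t)}$. We apply it one coordinate at a time, in the spirit of Knothe~\cite{Kn57}. For a related use of weighted Pr\'ekopa--Leindler inequalities on sumsets, see~\cite{GMRSZ}.

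\begin{lem}\label{lem:ent}
Let $X,Y$ be random points of down-sets $P,Q\subseteq[0,1]^d$, with bounded densities. Suppose that $X_i\le u_i\le1$ and $Y_i\le v_i\le1$ almost surely. Then, for any weights $t_i\in[0,1]$,
\[\log\mu(P\oplus Q)\ge\sum_{i}\big(\kappa_i+t_ih_i(X)+(1-t_i)h_i(Y)\big),\]
where $\kappa_i=\min\{H(t_i),\,-t_i\log u_i-(1-t_i)\log v_i\}\ge0$. In particular, $\kappa_i=H(t_i)$ if $u_i\le t_i/e$ or $v_i\le(1-t_i)/e$.
\end{lem}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Write $t=t_1$ and
\[\log f(x)=\sum_{i\ge2}\big(\kappa_i+t_ih_i(X\mid X_1=x)\big),\qquad \log g(y)=\sum_{i\ge2}(1-t_i)h_i(Y\mid Y_1=y).\]
These are defined on subsets of $(0,u_1]$ and $(0,v_1]$ of full probability, and we set $f,g$ to be zero elsewhere. Let $k(z)$ be the measure of the slice of $P\oplus Q$ with first coordinate $z$. For $x\le u_1$ and $y\le v_1$ we have $e^{\kappa_1}x^ty^{1-t}\le\min\{1,x+y\}$, so the induction hypothesis gives $k(e^{\kappa_1}x^ty^{1-t})\ge f(x)g(y)$. Therefore $\int k\ge e^{\kappa_1}\|f\|_{1/t}\|g\|_{1/(1-t)}$, the cases $t\in\{0,1\}$ being immediate. By Jensen's inequality, $\log\|f\|_{1/t}\ge\EE\log f(X_1)+th(X_1)$, and similarly for $g$. This completes the induction. The last assertion follows from $H(t)\le t\log(e/t)$.
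\end{proof}

The shortfall $H(t_i)-\kappa_i$ reflects wrap-around in the torus, and all our effort will go into removing it. We use three operations, each of which keeps a random point inside its down-set.

\begin{lem}\label{lem:ops}
Let $X$ be a random point of a cube with bounded density and let $\rho\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Squeezing.} Replacing $X_k$ by $\min\{X_k,\rho\}+\rho\max\{X_k-\rho,0\}$, which is at most $2\rho$, lowers $h_k(X)$ by $\PP(X_k>\rho)\log(1/\rho)$ and changes no other $h_i(X)$.
\item \emph{Refilling.} If $X_k\ge\rho$ almost surely, replacing $X_k$ by an independent uniform point of $[0,\rho]$ makes $h_k(X)=\log\rho$ and lowers no other $h_i(X)$.
\item \emph{Conditioning.} For $k\in T$, let $\omega_k$ be the indicator of an event of probability $q_k$ determined by $X_k$. Conditioning on $(\omega_k)_{k\in T}$ lowers $\sum_it_ih_i(X)$ on average by at most $\sum_{k\in T}H(q_k)\max_{i\le k}t_i$.
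\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is a change of variables, and (b) holds because removing a conditioning cannot decrease entropy. In (c), the decrease is $\sum_{k\in T}\sum_it_iI(\omega_k;X_i\mid X_{<i},\omega_{<k})$. For fixed $k$, these mutual informations vanish for $i>k$ and add up to at most $H(q_k)$.
\end{proof}

Whenever we condition, we apply Lemma~\ref{lem:ent} to each conditional law, with weights that may depend on the outcome, and then average. Conditions on $X$ and on $Y$ are sampled independently. We will also use the elementary bound
\begin{equation}\label{eq:H}
H(q)\le\gamma q+\log(1+e^{-\gamma})\le\gamma q+e^{-\gamma}\qquad(\gamma\in\RR).
\end{equation}

\subsection{The rough shape of an extremal set}

From now on, $B$ is a down-set of sufficiently small measure $\alpha$, and $C=B\oplus SB$ has measure $K\alpha\le\Phi(\alpha)$. Put $L=\log(1/\alpha)$, $N=\sqrt{2L}$ and $\tau_m=\log c_m+L/m$, so that
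\begin{equation}\label{eq:hyp}
\log K\le\min_m\tau_m\le N+1.
\end{equation}
Asymptotic notation refers to $\alpha\to0$ and is uniform in $B$. We work in a finite interval of coordinates which extends beyond those on which $B$ and $SB$ depend.

Let $Z$ be uniform on $B$, and set $\ell_i=-h_i(Z)$ and $s_i=\EE\log(1/Z_i)$. Then $\sum\ell_i=L$. For any set $U$ of coordinates not containing $i$,
\begin{equation}\label{eq:scale}
s_i-1-\log s_i\le-h(Z_i\mid Z_U)\le s_i.
\end{equation}
Indeed, the conditional density of $Z_i$ is non-increasing, so its value at $z$ is at most $1/z$. This gives the upper bound. For the lower bound, $h(Z_i)=h(\log(1/Z_i))-s_i$, and a positive variable of mean $s$ has entropy at most $1+\log s$.

\begin{lem}\label{lem:rough}
We have $\log K\ge\sum_ie^{-s_{i+1}}\ell_i$. Moreover, there is an absolute constant $C_0$ such that, for any $j_1<\dots<j_m$ and $w_0,\dots,w_m\in[0,1]$ with $w_0=0$ and $w_m=1$,
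\begin{equation}\label{eq:rough}
\log K\ge\sum_{k=1}^{m-1}H(w_k)+\sum_{k=1}^m(w_k-w_{k-1})\ell_{j_k}-C_0\sum_{k=1}^me^{-\ell_{j_k}/5}.
\end{equation}
\end{lem}

\begin{proof}
For $x\in B$ with positive coordinates, apply Lemma~\ref{lem:ent} with $X$ uniform on $\prod[0,x_i]$, $Y=SZ$, $t_i=u_i=x_i$ and $v_i=1$. The $i$th term is $-(1-x_i)\ell_{i-1}$, so $\log K\ge\sum x_i\ell_{i-1}$. Averaging over $x\in B$ and using $\EE Z_i\ge e^{-s_i}$ proves the first claim.

For the second, let $X$ and $Y$ be distributed as $Z$ and $SZ$. Put $t_i=w_k$ for $j_k<i\le j_{k+1}$, where $j_0=-\infty$ and $j_{m+1}=\infty$. Then
\[\sum_i\big(t_ih_i(X)+(1-t_i)h_i(Y)\big)=-L+\sum_k(w_k-w_{k-1})\ell_{j_k}.\]
For each $1\le k<m$, we collect $H(w_k)$ from one coordinate in $(j_k,j_{k+1}]$. Suppose that $t=w_k\le\frac12$, and put $i=j_k+1$ and $\ell=\ell_{j_k}=-h_i(Y)$. If $t<e^{-\ell/4}$, we give up $H(t)=O(e^{-\ell/5})$. Otherwise, we condition on whether $X_i>t/e$, an event of probability $q$, say. If it fails, then $\kappa_i=H(t)$. If it holds, we refill $X_i$ on $[0,t/e]$ and change $t_i$ to $1$. The $i$th term is then $\log(t/e)\ge-\ell/4-1$, while the term we were aiming for is at most $\log2-\ell/2$ after averaging over the conditions on $Y$. By Lemma~\ref{lem:ops}(c) and \eqref{eq:H}, the net loss is at most $H(q)-q(\ell/4-2)\le e^{2-\ell/4}$.

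If $w_k>\frac12$, we do the same with $X$ and $Y$ interchanged, taking $i=j_{k+1}$ and $\ell=\ell_{j_{k+1}}$. Performing all the conditionings first and then all the refillings gives \eqref{eq:rough}.
\end{proof}

Fix $\delta=\frac1{100}$. The next lemma locates the coordinates in which $B$ is thin.

\begin{lem}\label{lem:window}
After a shift, the first and last indices $i$ with $s_i\ge\delta\log N$ are $1$ and $n$, where $n=(1+o(1))N$. Moreover, for $j\in\{1,2\}$ and $j\le k\le n/2+1$,
\[s_k\ge(1-o(1))s_j+1.3(k-j).\]
\end{lem}

\begin{proof}
Fix a constant $R>0$ with $C_0e^{-R/5}\le10^{-4}$. Let $J=\{j:\ell_j>R\}=\{j_1<\dots<j_m\}$ and $\mathcal E=C_0\sum_{j\in J}e^{-\ell_j/5}\le10^{-4}m$. Taking $w_k=k/m$ in \eqref{eq:rough} shows that $m=O(N)$. If $i+1\notin J$, then $s_{i+1}=O(1)$ by \eqref{eq:scale}. The first part of Lemma~\ref{lem:rough} thus gives $\sum_{i\notin J}\ell_i\le Rm+O(\log K)=O(N)$. In particular, $J$ is nonempty, and \eqref{eq:rough} gives $(L-O(N))/m\le N+2$, so $m\ge N/3$. It follows that, for $w_k=k/m$, the right side of \eqref{eq:rough} is at least
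\begin{equation}\label{eq:near}
\tau_m-\mathcal E-O(1)\ge\log K-\mathcal E-O(1).
\end{equation}

Let $\eta=10^{-3}$, and suppose that $1\le a\le\eta m$ and $a\le b\le(\frac12+\eta)m$. By concavity,
\begin{align}
\frac1\eta\sum_{k=a}^{b-1}\Big(H\big(\tfrac km+\eta\big)-H\big(\tfrac km\big)\Big)&\ge m\Big(H\big(\tfrac bm+\eta\big)-H\big(\tfrac am+\eta\big)\Big)\notag\\
&\ge2\big(H(\tfrac12+2\eta)-H(2\eta)\big)(b-a)\ge1.3(b-a).\label{eq:chord}
\end{align}
Adding $\eta$ to $w_a,\dots,w_{b-1}$ in \eqref{eq:rough} and comparing with \eqref{eq:near}, we obtain
\begin{equation}\label{eq:growth}
\ell_{j_b}\ge\ell_{j_a}+1.3(b-a)-1000\,\mathcal E-O(1).
\end{equation}
By the symmetry of \eqref{eq:rough}, the same holds with $J$ listed in decreasing order. Taking $a=1$ at both ends and summing geometric series gives $\mathcal E\le2\cdot10^{-4}(1000\,\mathcal E+O(1))$, so $\mathcal E=O(1)$. Hence $\tau_m\le N+O(1)$. Since $\tau_m\ge N-1+(m-N)^2/2m$, we have $m=(1+o(1))N$.

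By \eqref{eq:scale}, every $i$ with $s_i\ge\delta\log N$ lies in $J$. By \eqref{eq:growth}, the first is some $j_a$ with $a=O(\log N)$ and the last is some $j_{a'}$ with $m-a'=O(\log N)$. Suppose that an index $g\notin J$ lies between them. By symmetry, we may assume that $j_b<g<j_{b+1}$ with $a\le b\le m/2$. Apply \eqref{eq:rough} to $J\cup\{g\}$, starting from the weights $k/m$, with $b/m$ on both sides of $g$, and adding $\eta$ to all the weights between $j_a$ and $g$. By \eqref{eq:near} and \eqref{eq:chord}, $\eta(\ell_{j_a}-\ell_g)\le O(1)$, which is false. So $j_a,\dots,j_{a'}$ are consecutive integers, and the lemma follows from \eqref{eq:scale} and \eqref{eq:growth}.
\end{proof}

\subsection{The exact bound}

We now prove an inequality $\log K\ge\tau_n-2\Delta$, where the defect $\Delta$ measures both wrap-around and the dependence of $B$ on coordinates outside $[1,n]$. We then show that each source of defect allows the inequality to be improved by much more than it costs, which forces $\Delta=0$.

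Put $\rho=1/(20n)$ and $q_k=\PP(Z_k>\rho)$, and call $k$ \emph{long} if $\PP(Z_k>5\rho)>0$. Let $I=\{k:2\le k\le n/2+1\}$ and
\[D=-h(Z_{\le0}\mid Z_{>n}),\qquad \Delta=\frac Dn+\log(1/\rho)\sum_{k\in I\text{ long}}\frac{k-1}{n}q_k.\]
Let $D',\Delta'$ be the same quantities for the reflection of $B$ under $i\mapsto n+1-i$. Reflection preserves $K$ and the interval $[1,n]$ in Lemma~\ref{lem:window}, so we may assume that $\Delta\ge\Delta'$. This lets us look for improvements at the left end only.

Write $W=Z_{>n}$ and $d_i=-h(Z_i\mid Z_{<i},W)$ for $i\le n$. Since $-h(W)\le D'$, we have $\sum_{i=1}^nd_i\ge L-D-D'$. By \eqref{eq:scale} and Lemma~\ref{lem:window},
\begin{equation}\label{eq:d}
d_{k-1}\ge(1-o(1))s_j+1.25k\qquad(j\in\{1,2\},\ j<k\in I).
\end{equation}

Let $B_w,C_w$ be the slices of $B,C$ on which the coordinates beyond $n$ equal $w$, and let $Q$ be the projection of $SB$ to the coordinates up to $n$. As $SB$ is a down-set, $C_w\supseteq B_w\oplus Q$. By Jensen's inequality,
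\[\log\mu(C)\ge h(W)+\EE\log\mu(B_W\oplus Q).\]
We bound the right side by Lemma~\ref{lem:ent}, taking $X$ to be $Z_{\le n}$ conditioned on $W=w$ and $Y$ to be $(SZ)_{\le n}$ conditioned on $W=w'$, where $w,w'$ are independent samples of $W$. The averages of $h_i(X)$ and $h_i(Y)$ are $-d_i$ and $-d_{i-1}$. For $i\in I$, squeeze $X_i$ if $i$ is long. For $i\in[2,n]\setminus I$, squeeze $Y_i$ if $i-1$ is long. Whether squeezed or not, the variable in question is now at most $5\rho<1/(e(n+1))$. Therefore, if $t_i=0$ for $i\le1$, $t_i\in[\frac1{n+1},\frac n{n+1}]$ for $2\le i\le n$ and $t_{n+1}=1$, then
\begin{equation}\label{eq:base}
\log K\ge\sum_{i=2}^nH(t_i)+\sum_{i=1}^n(t_{i+1}-t_i)d_i-\log(1/\rho)\Bigg(\sum_{\substack{i\in I\\ i\text{ long}}}t_iq_i+\sum_{\substack{i\in[2,n]\setminus I\\ i-1\text{ long}}}(1-t_i)q_{i-1}\Bigg).
\end{equation}
From here on, $t_i$ denotes the standard weight $(i-1)/n$ for $1\le i\le n+1$. For these weights, the right side of \eqref{eq:base} is at least $\tau_n-\Delta-\Delta'\ge\log K-2\Delta$. If a change to $X$ or to the weights increases this lower bound, we call the increase its \emph{gain}. Thus,
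\begin{equation}\label{eq:principle}
\text{every gain is at most }2\Delta.
\end{equation}
Squeezing is always done last. Its average cost is not affected by conditioning.

\begin{lem}\label{lem:gains}
We have $\sum_{i\le0}e^{-s_{i+1}}d_i\le2\Delta$. Moreover, for every $T\subseteq I$,
\begin{equation}\label{eq:gain}
\sum_{k\in T}\big(\gamma_kq_k-t_kH(q_k)\big)\le2\Delta,\qquad\text{where }\gamma_k=\log(1+\rho e^{d_{k-1}})-t_kd_{k-1}-H(t_k).
\end{equation}
\end{lem}

\begin{proof}
Conditioning on $X_{\le1}=x$ costs nothing, as these coordinates have weight zero and come first. For $i\le1$, refill $X_i$ on $[0,x_i]$ and give it weight $x_i$. As in Lemma~\ref{lem:rough}, this gains $\sum_{i\le1}d_{i-1}\EE Z_i$, proving the first claim.

For the second, condition on the events $X_k>\rho$ for $k\in T$, at a cost of at most $\sum_{k\in T}t_kH(q_k)$. Whenever $X_k>\rho$, refill it on $[0,\rho]$ and give it weight $t=\rho/(\rho+e^{-d_{k-1}})$. By \eqref{eq:d}, $\rho\le t/e$, so the $k$th term, averaged over $w'$, becomes
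\[H(t)+t\log\rho-(1-t)d_{k-1}=\log(\rho+e^{-d_{k-1}}).\]
It was at most $H(t_k)-(1-t_k)d_{k-1}$ before, so it increases by at least $\gamma_k$.
\end{proof}

Put $M=N^{\delta/4}$. We note that
\begin{equation}\label{eq:gamma}
\gamma_k\ge Mt_k\qquad(k\in I),
\end{equation}
even if $\rho$ is replaced by $\rho/2$ in the definition of $\gamma_k$. Indeed, if $d_{k-1}\ge3\log N$, then $\gamma_k\ge d_{k-1}/2-\log N-O(1)\ge d_{k-1}/7\ge k/7$. Otherwise, \eqref{eq:d} gives $k\le3\log N$ and $d_{k-1}\ge\frac\delta2\log N$, so $\gamma_k\ge N^{\delta/2-1}/100-O(\log^2N/N)$.

\begin{lem}\label{lem:edge}
We have $D/n\le o(1)\Delta$, and $d_{k-1}\ge(1+\frac\delta2)\log N+1.25k$ for all $k\in I$ with $k\ge3$.
\end{lem}

\begin{proof}
By \eqref{eq:gain}, \eqref{eq:gamma} and \eqref{eq:H}, $\sum_{k\in I}t_kq_k\le\frac2M(2\Delta+ne^{-M/2})$. Since $s_i<\delta\log N$ for $i\le0$, Lemma~\ref{lem:gains} also gives $D\le d_0+2N^\delta\Delta\le\delta\log N+2N^\delta\Delta$. Substituting these bounds into the definition of $\Delta$, we find that
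\begin{equation}\label{eq:apriori}
\Delta\le\frac{2\delta\log N}{n},\qquad\text{and hence}\qquad q_2=o(1).
\end{equation}

Next, let $\tilde t_1=0$ and $\tilde t_i=i/(n+1)$ for $2\le i\le n+1$, and apply \eqref{eq:base} with the weights $(t_i+\tilde t_i)/2$. As $t_i\le\tilde t_i\le2t_i$, the cost of squeezing at most doubles. Since $H''(t)\le-1/t$ and $\tilde t_i-t_i=(1-\tilde t_i)/n$ for $i\ge2$,
\[\sum_{i=2}^n\Big(H\Big(\frac{t_i+\tilde t_i}2\Big)-\frac{H(t_i)+H(\tilde t_i)}2\Big)\ge\sum_{i=2}^n\frac{(1-\tilde t_i)^2}{8n^2\tilde t_i}\ge\frac{\log n-O(1)}{8n}.\]
Therefore
\[\log K\ge\frac{\tau_n+\tau_{n+1}}2+\frac{d_1}{2(n+1)}-\frac12H\Big(\frac1{n+1}\Big)+\frac{\log n-O(1)}{8n}-4\Delta.\]
By \eqref{eq:hyp} and \eqref{eq:apriori}, $d_1\le(\frac34+16\delta+o(1))\log N$, so $s_1\le0.92\log N$ by \eqref{eq:scale}. Lemma~\ref{lem:gains} now gives $D\le2N^{0.92}\Delta$, which proves the first claim.

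Finally, return to the standard weights and change only $t_2$, from $1/n$ to $t=(\log N)^2/n$. By \eqref{eq:base} and \eqref{eq:principle},
\[H(t)-H(1/n)-(t-1/n)\big(d_2-d_1+q_2\log(1/\rho)\big)\le2\Delta.\]
With \eqref{eq:apriori}, this yields $d_2-d_1\ge(1-o(1))\log N$. Thus $s_2\ge(1+\delta-o(1))\log N$, and the second claim follows from \eqref{eq:d}.
\end{proof}

The inequality \eqref{eq:gain} says nothing when $q_k$ is extremely small, because conditioning then costs more than it gains. For $k=2$, we get around this by moving the tail of $X_2$ into its bulk.

\begin{lem}\label{lem:two}
We have $t_2q_2\le20\Delta/M$.
\end{lem}

\begin{proof}
Condition on $X_{\le1}$ as well as on $W$. As before, this is free, and we may refill these coordinates and ignore them. Then $X=(X_2,\dots,X_n)$ is uniform on a down-set. Write $q=\PP(X_2>\rho)$ and $q'=\PP(X_2>\rho/2)$ for the conditional probabilities. Since $q$ has average $q_2$, it is enough by \eqref{eq:principle} to gain $Mq/(10n)$ for each outcome.

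\emph{Case 1: $q'\ge e^{1-M/2}$.} Argue as for \eqref{eq:gain} with $T=\{2\}$ and $\rho/2$ in place of $\rho$. By \eqref{eq:gamma}, the gain is at least $(Mq'-H(q'))/n\ge Mq'/(2n)$.

\emph{Case 2: $h(X_2)\le-M/8$.} Changing $t_2$ to $0$ gains at least $(-h(X_2)-d_1)/n-H(1/n)\ge M/(10n)$, since $d_1\le\log N$ by the previous proof.

\emph{Case 3: neither holds.} The density $F$ of $X_2$ is non-increasing, so $F\le2q'/\rho\le e^{-M/3}$ on $[\rho,1]$. Let $\sigma$ be the law of $X_2$ given $X_2\le\rho$, and let $-b\le0$ be its entropy. As $-M/8<h(X_2)\le\log2-(1-q)b$ and $q=o(1)$, we have $b\le M/7$. Form $\tilde X$ from $X$ by replacing $X_2$, whenever it exceeds $\rho$, with an independent sample from $\sigma$. Then $\tilde X$ lies in the same down-set, and $\tilde X_2$ has law $\sigma$, so it needs no squeezing. We compare the two vectors using
\begin{equation}\label{eq:tails}
\sum_{i=2}^nt_ih_i(X)=\frac1n\Big(2h(X)-h(X_2)+\sum_{j=4}^nh(X_{\ge j}\mid X_{<j})\Big).
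\end{equation}
The terms with $j\ge4$ do not decrease, because $\tilde X_2$ is a function of $X_2$ and independent randomness. Splitting $-\int F\log F$ at $\rho$ gives $h(X_2)\ge-(1-q)b+qM/3$, that is,
\[h(X_2)-h(\tilde X_2)\ge q(M/3+b).\]
Given $X_{\ge3}$, the variable $X_2$ is uniform on some interval $[0,y]$. If $y>\rho$, then, by concavity of entropy, its conditional entropy drops by at most
\[\log y-\frac\rho y\log\rho+\Big(1-\frac\rho y\Big)b\le\frac\rho y\log\frac y\rho+\Big(1-\frac\rho y\Big)b\le\Big(1-\frac\rho y\Big)(1+b).\]
Averaging gives $h(X)-h(\tilde X)\le q(1+b)$. By \eqref{eq:tails}, the gain is at least $q(M/3-2-b)/n\ge Mq/(10n)$.
\end{proof}

For $k\ge3$, we instead use the fact that a single point of $B$ with a large $k$th coordinate contributes a whole slab to $C$.

\begin{lem}\label{lem:zero}
$\Delta=0$.
\end{lem}

\begin{proof}
Let $\epsilon_k=N^{-10}e^{1.25k-N}$ and $T=\{k\in I:k\ge3,\ q_k\ge\epsilon_k\}$. For $k\in T$, Lemma~\ref{lem:edge} and the bound $H(q)\le q\log(e/q)$ give
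\begin{align*}
\gamma_k-t_kH(q_k)/q_k&\ge(1-t_k)d_{k-1}-\log N-O(1)-t_k(N+10\log N-1.25k)\\
&\ge1.25k+\tfrac\delta2\log N-O(1)-t_k(N+12\log N)\ \ge\ k/5,
\end{align*}
since $t_k\le k/n$ and $n=(1+o(1))N$. By \eqref{eq:gain}, $\sum_{k\in T}kq_k\le10\Delta$.

Suppose that $\Delta>0$. By the last estimate and Lemmas~\ref{lem:edge} and~\ref{lem:two}, the term $D/n$ and the terms with $k\in T\cup\{2\}$ contribute only $o(\Delta)$ to $\Delta$. Hence there is a long $k\in I\setminus T$ with $k\ge3$ and $\Delta\le N^2\epsilon_k$. Considering in turn the cases $k-1=2$, $k-1\in T$ and $q_{k-1}<\epsilon_{k-1}$, we also have $q_{k-1}\le\max\{n\Delta,\epsilon_k\}$.

Repeat the proof of \eqref{eq:base} with the standard weights, but squeeze $Y_k$ too, at an extra cost of at most $q_{k-1}\log(1/\rho)$. Now $X_k,Y_k\le2\rho$, so we may intersect both down-sets with $\{x_k\le2\rho\}$. The resulting bound applies to the part of $C$ where $z_k\le4\rho$, giving
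\[\mu(C\cap\{z_k\le4\rho\})\ge\mu(C)\exp\big(-2\Delta-q_{k-1}\log(1/\rho)\big)\ge(1-N^4\epsilon_k)\mu(C).\]
By \eqref{eq:hyp}, it follows that
\begin{equation}\label{eq:slab}
\mu(C\cap\{z_k>4\rho\})\le N^{-6}e^{1.25k+1}\alpha.
\end{equation}
On the other hand, $k$ is long, so $B$ contains the segment $[0,5\rho]e_k$. The slice $SB\cap\{y_k=0\}$ is a copy of the projection of $B$ that forgets coordinate $k-1$, so its measure within that hyperplane is at least $\exp h((Z_i)_{i\ne k-1})\ge\alpha e^{d_{k-1}}$. Adding the segment to the slice shows that $\mu(C\cap\{z_k>4\rho\})\ge\rho e^{1.25k}\alpha$, contradicting \eqref{eq:slab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\mu(B\oplus SB)\le\Phi(\alpha)$. By Lemma~\ref{lem:zero}, $\Delta=\Delta'=0$, so \eqref{eq:base} gives $\log K\ge\tau_n$. Hence $\mu(B\oplus SB)=\Phi(\alpha)=c_n\alpha^{1-1/n}$, which proves the inequality.

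It remains to identify $B$. Since $D=D'=0$, the coordinates of $Z$ outside $[1,n]$ are jointly uniform. The slices of $B$ decrease in these coordinates and almost all have the same measure, so, after removing a null set, we may regard $B$ as a down-set in $[0,1]^n$. None of $2,\dots,n-1$ is long. Lemma~\ref{lem:ent}, with $Y=SZ$ and the standard weights, therefore shows that $X=Z$ maximizes $\sum_{j=2}^nh(X_{\ge j}\mid X_{<j})$ among random points of $B$ with bounded density.

Let $F_j(z)$ be the volume of the slice of $B$ over $z_{<j}$, with $F_1=\alpha$ and $F_{n+1}=1$. Multiplying the density of $Z$ by $1+\epsilon u$, with $u$ bounded and of mean zero, changes the sum above by $\epsilon\,\EE[u(Z)\sum_{j=2}^n\log F_j(Z)]+O(\epsilon^2)$. So $\sum_j\log F_j$ is constant on a subset of $B$ of full measure. Each $F_j$ is non-increasing, and any two points of this subset with positive coordinates lie above a third. Hence each $F_j$ is constant almost everywhere on $B$. The conditional density $F_{j+1}/F_j$ of $Z_j$ given $Z_{<j}$ is thus a fixed constant on an interval starting at $0$, so $B$ is a box up to a null set.

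Let its sides be $b_1,\dots,b_n$. As $b_2,\dots,b_{n-1}\le5\rho$, we have $e^{H(k/n)}b_{k+1}^{k/n}b_k^{1-k/n}<1$ for every $1\le k<n$. The inequality $\prod_k\min\{1,b_k+b_{k+1}\}\le c_n\alpha^{1-1/n}$ then forces equality in \eqref{eq:amgm}, as required.
\end{proof}

We end with what is left open. We have not computed $\alpha_0$, and the value given by this proof would be extremely small. In the other direction, $\ex(\frac14)<\Phi(\frac14)$ and both functions are continuous, so the formula in Theorem~\ref{thm:main} already fails somewhat below $\frac14$. It would be interesting to find the density at which boxes stop being optimal and, in particular, to decide whether $\ex(\alpha)=2\sqrt\alpha$ on some interval.

\end{document}
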